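\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\sL}{\sigma_\Lambda}
\newcommand{\R}{{\cal R}}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large \bf Stable Holographic Walking Technicolor \vspace{0.4cm}\\ from Supersymmetric D-branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
\baselineskip=18pt
We study a gravitational dual of walking technicolor that is classically stable and has an exactly calculable electroweak $S$ parameter. The D7-$\overline{\rm D7}$ model of Anguelova, Suranyi and Wijewardhana is known to have a tachyon unless the probes cover only a very short part of the walking region. We keep its background, but use supersymmetric D5 probes on a holomorphic cylinder. This U-shaped embedding is the unique energy minimum for its boundary data, however long the walking region is. We obtain $S$ as an integral of the inverse technicolor coupling $1/\alpha$, without expanding in any parameter of the background. For the symmetric embedding, long walking gives $S\to 1/\alpha$, and the ratio $S m_1^2/4\pi F_\pi^2$, with $m_1$ the technirho mass, tends to 1. This is the lowest value that a model of this type can approach. The same ratio is 2.89 in the D7 model, and is at least $\pi^2/6$ whenever the five-dimensional coupling decreases toward the ultraviolet. We also bound the error made by keeping only the technirho in the resonance sum. The value of $S$ itself remains large in the regime where the probe action is parametrically reliable.
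\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

The Standard Model describes electroweak symmetry breaking, but does not explain its scale. In technicolor theories \cite{Tech} that scale is generated by a new strong interaction, which breaks a global symmetry containing the electroweak group. The most direct test of the idea is the Peskin-Takeuchi $S$ parameter \cite{PT}, and it rules out a rescaled copy of QCD. Attention has therefore turned to walking theories \cite{Walk}, whose coupling is nearly constant over a wide range of energies. Whether walking lowers $S$ is a strong-coupling question, for which few analytical tools exist.

Gauge/gravity duality is one such tool. In the construction of Sakai and Sugimoto \cite{SS}, two stacks of flavour branes join in the interior of a gravitational background, and so break $U(N_{TF})\times U(N_{TF})$ to its diagonal subgroup. Technicolor models of this kind were first studied in QCD-like backgrounds \cite{HolTech}. A background with a walking coupling, sourced by wrapped D5 branes, was found in \cite{NPP}, and U-shaped D7-$\overline{\rm D7}$ probes were embedded in it in \cite{LA}. Anguelova, Suranyi and Wijewardhana \cite{ASW} then computed $S$ and the spin-one spectrum of this model. They worked at leading order in the small parameters of the background, with the tip of the probes at a radius $\rho_0$ and a cutoff at $\rho_\Lambda$. Their results are conveniently summarized by the ratio
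\be \label{Rdef}
\R \equiv \frac{S\, m_1^2}{4\pi F_\pi^2} \, ,
\ee
where $m_1$ is the mass of the lightest vector meson and $F_\pi$ is the technipion decay constant. The smaller $\R$ is, the lighter the technirho can be at a given $S$. For a long walking region, \cite{ASW} found $\R= j_{0,1}^2/2\approx 2.89$, with $j_{0,1}$ the first zero of $J_0$.

It was later realized that this embedding is unstable. A tachyon was found numerically in \cite{CLV} and confirmed analytically in \cite{ASW2}. It is present once $\rho_\Lambda-\rho_0$ exceeds about $0.3$. The authors of \cite{FPS} examined the same D7 ansatz in two classes of wrapped-D5 backgrounds. They concluded that U-shaped probes entering the walking region are unstable, and that a disconnected configuration has lower energy. To our knowledge, no stable replacement has been given, and so there has been no calculation of $S$ in a stable vacuum that probes this region.

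Here we provide one, by replacing the D7 probes with D5 probes on a two-ended holomorphic curve. Such supersymmetric curves are known from holographic super-QCD \cite{NPR,CGR}. What is new is their use for electroweak symmetry breaking, and the following results. First, we show that the connected configuration is the unique classical ground state for its boundary data and has no tachyons, for all $\rho_0$ and $\rho_\Lambda$. Second, we find that $S$ depends on the background only through the running technicolor coupling $\alpha(\rho)$. For the most symmetric member of our family of embeddings,
\be \label{Sintro}
S=\frac{2}{\sL^2}\int_0^{\sL}\frac{\sigma\tanh\sigma}{\alpha(\rho(\sigma))}\,d\sigma \, , \qquad \sinh\rho(\sigma)=\sinh\rho_0\cosh\sigma \, ,
\ee
where $\rho(\sL)=\rho_\Lambda$. This holds in the full wrapped-D5 geometry, and not only in its walking region. Third, we prove that for this embedding
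\be \label{Rintro}
1<\R\le \frac{\alpha(\rho_0)}{\alpha(\rho_\Lambda)}\left(1+\frac{2-\tanh\sL}{\sL}\right) .
\ee
The lower bound holds for every U-shaped model with the usual five-dimensional quadratic action. Long walking therefore brings $\R$ to its optimal value. This improves on \cite{ASW} by a factor of 2.89, and on all models with a monotonic five-dimensional coupling by a factor of at least $\pi^2/6$. Finally, we show that the technirho alone gives $S$ with a relative error of order $(\R-1)^2$.

We should say at the outset that we do not obtain a realistic theory. When the probe action is parametrically reliable, $S$ is large even though $\R$ is minimal. We return to this in Section \ref{Disc}.

\section{Gravitational dual}

We need a walking background and a stack of $N_{TF}\ll N_{TC}$ probe branes whose connected worldvolume meets the cutoff surface twice. In this section we put the background in a form that displays its complex structure. We then introduce the probes and prove that they are stable.

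\subsection{Wrapped D5 backgrounds}

The backgrounds sourced by $N_{TC}$ D5 branes on a two-sphere \cite{CNP,HNP} have the string-frame metric $ds^2=e^{\Phi}(dx_{1,3}^2+ds_6^2)$, with
\be \label{metric}
ds_6^2=\frac{P'}{8}\left(4d\rho^2+\gamma^2\right)+\frac{Pc+Qs}{4s}\,|\omega_+|^2+\frac{Pc-Qs}{4s}\,|\tilde\omega_+|^2+\frac{P}{2s}\,{\rm Re}\,(\omega_+\tilde\omega_+) \, .
\ee
Here $s=\sinh2\rho$, $c=\cosh 2\rho$, a prime denotes $\pd_\rho$, and
\begin{gather}
\omega_\pm=d\theta\pm i\sin\theta\,d\varphi \, , \qquad \tilde\omega_\pm=e^{\mp i\psi}(d\tilde\theta\pm i\sin\tilde\theta\,d\tilde\varphi) \, , \nonumber\\
\gamma=d\psi+\cos\theta\,d\varphi+\cos\tilde\theta\,d\tilde\varphi \, .
\end{gather}
We have set $M\equiv(g_s\alpha')^{-1/2}$ to one, and will restore it in Section \ref{Sexact}. Let us define real two-forms by $v=\frac i2\omega_+\wedge\omega_-$, $\tilde v=\frac i2\tilde\omega_+\wedge\tilde\omega_-$ and $Z+iX=\omega_+\wedge\tilde\omega_+$. The only flux is then
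\be \label{F3}
F_3=\frac{N_{TC}}{4}\left[\gamma\wedge(v-\tilde v-kX)-k'\,d\rho\wedge Z\right] , \qquad k=\frac{2\rho}{s} \, .
\ee
Furthermore, $Q=N_{TC}(2\rho\coth2\rho-1)$, the dilaton is $e^{4\Phi}\propto s^2/[(P^2-Q^2)P']$, and $P(\rho)$ solves
\be \label{master}
P''+P'\left(\frac{P'+Q'}{P-Q}+\frac{P'-Q'}{P+Q}-4\coth2\rho\right)=0 \, .
\ee
We allow any solution with $P'>0$ and $P>Q$, which are the conditions for the metric to be positive.

The technicolor coupling $\alpha=g_{TC}^2/4\pi$ is defined, as in \cite{NPP,ASW}, by the area of the two-cycle wrapped by the color branes:
\be \label{alpha}
\frac{2\pi}{\alpha(\rho)}=P(\rho)\tanh\rho \, .
\ee
It is a decreasing function of $\rho$. The walking solutions of \cite{NPP} have $P(0)=P_0\gg N_{TC}$. At leading order in $N_{TC}/P_0$ they read\footnote{In \cite{NPP,ASW} the letter $\alpha$ denotes an angle. Our $\beta$ is the cube of its tangent, and agrees with the $\beta$ of \cite{ASW} when it is small.}
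\be \label{walk}
P=P_0\left[1+\beta(\sinh4\rho-4\rho)\right]^{1/3} , \qquad \beta\ll1 \, ,
\ee
so that $\alpha\approx2\pi/P_0$ for $\rho\gtrsim1$ and $\beta e^{4\rho}\ll1$. We will use (\ref{walk}) only to illustrate exact statements.

The internal space is the deformed conifold, i.e.\ the set of complex $2\times2$ matrices with $\det W=1$ \cite{GMNP,CGR}. With $\tau_i$ the Pauli matrices, we parameterize it as
\begin{gather}
W=U\,e^{\rho\tau_3}\,\tilde U^T , \qquad \tfrac12\,{\rm tr}\,W^\dagger W=\cosh2\rho \, , \nonumber\\
U=e^{-\frac i2\varphi\tau_3}e^{-\frac i2\theta\tau_2} , \qquad \tilde U=e^{-\frac i2\tilde\varphi\tau_3}e^{-\frac i2\tilde\theta\tau_2}e^{-\frac i2(\psi-\pi)\tau_3} .
\end{gather}
Multiplication of $W$ by constant $SU(2)$ matrices, on either side, is a symmetry of the background. The 11, 21 and 12 entries of $U^\dagger dW\,\tilde U^*$ are $e^\rho E_1$, $E_2$ and $-E_3$, where
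\be
E_1=d\rho-\tfrac i2\gamma \, , \quad E_2=\tfrac12\left(e^{\rho}\omega_++e^{-\rho}\tilde\omega_-\right) , \quad E_3=\tfrac12\left(e^{\rho}\tilde\omega_++e^{-\rho}\omega_-\right) .
\ee
Hence the $E_j$ are $(1,0)$-forms. In terms of them the metric (\ref{metric}) is manifestly Hermitian:
\be
ds_6^2=\frac{P'}{2}|E_1|^2+\frac{P+Q}{2s}|E_2|^2+\frac{P-Q}{2s}|E_3|^2 \, .
\ee
Replacing $|E_j|^2$ by $\frac i2E_j\wedge\bar E_j$ and using $d\gamma=-v-\tilde v$, we find the fundamental two-form
\be \label{J}
J=-\frac14\,d(P\gamma)+\frac{Q}{4s}\,{\cal E} \, , \qquad {\cal E}\equiv c\,(v-\tilde v)-X \, .
\ee

The property of the background that we need is that the potential dual to $F_3$ is
\be \label{C6}
C_6=e^{2\Phi}\,d^4x\wedge J \, .
\ee
This is a standard consequence of supersymmetry \cite{GMNP,CGR}. Since stability rests on it, let us verify it in our conventions. With $Y=cX-v+\tilde v$ and $dX=-\gamma\wedge Z$, equation (\ref{J}) gives
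\be \label{dJ}
4\,dJ=\frac{Q'}{s}\,d\rho\wedge{\cal E}+\frac{2Q}{s^2}\,d\rho\wedge Y+\frac{Q}{s}\,\gamma\wedge Z \, .
\ee
The complex structure ${\cal I}$ sends $d\rho\to\gamma/2$ and $\gamma\to-2d\rho$, and leaves ${\cal E}$ invariant. It reverses the signs of $Y$ and $Z$, because $E_2\wedge E_3=\frac12(sZ+iY)$. Applying it to (\ref{dJ}) and inserting $Q$, we obtain ${\cal I}\,dJ=F_3$. Next, (\ref{master}) is equivalent to $\Phi'=QQ'/(P^2-Q^2)$, while
\be
dJ\wedge J=-\frac{QQ'}{8}\,d\rho\wedge v\wedge\tilde v \, , \qquad d\rho\wedge J\wedge J=\frac{P^2-Q^2}{8}\,d\rho\wedge v\wedge\tilde v \, .
\ee
Therefore $dJ=H-d\Phi\wedge J$ with $H\wedge J=0$. The Hodge star acts as ${\cal I}$, up to opposite signs, on $H$ and on $d\Phi\wedge J$. It follows that
\be
d(e^{2\Phi}J)=e^{2\Phi}(H+d\Phi\wedge J)=\pm\, e^{2\Phi}*_6F_3 \, .
\ee
This is (\ref{C6}). The overall sign only fixes which orientation is called a brane rather than an antibrane.

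\subsection{Two-ended techniflavour probes}

We let $N_{TF}$ D5 branes fill the four spacetime directions and wrap the curve
\be \label{curve}
W(\zeta)=\cosh\rho_0\,{\bf 1}+\sinh\rho_0\begin{pmatrix}\sqrt{1-\eta^2} & \eta\, e^{\zeta}\\ \eta\, e^{-\zeta} & -\sqrt{1-\eta^2}\end{pmatrix} , \qquad \zeta=\sigma+i\chi \, ,
\ee
where $\chi\sim\chi+2\pi$, $\rho_0>0$ and $0<\eta\le1$. This is a holomorphic cylinder, and $\eta$ sets the width of its neck.\footnote{For $\eta=1$, and in the Maldacena-N\'u\~nez background $P=2N_{TC}\rho$ \cite{MN}, it is the unit-winding embedding of \cite{NPR}, whose mesons were studied there. The description of supersymmetric D5 probes as holomorphic curves was developed in \cite{CGR}.} Taking the trace of $W^\dagger W$, we find
\be \label{t}
t(\sigma)\equiv\log\frac{\sinh\rho}{\sinh\rho_0}=\frac12\log\left(1+\eta^2\sinh^2\sigma\right) .
\ee
So the probes come in from large $\rho$, turn at $\rho_0$ and go back out. In particular, they stay away from $\rho=0$, where the walking backgrounds are singular.

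As in \cite{ASW}, we cut off the geometry at some $\rho_\Lambda>\rho_0$. The remaining part $\Sigma$ of the curve is $|\sigma|\le\sL$, where
\be
\ell\equiv t(\sL)=\log\frac{\sinh\rho_\Lambda}{\sinh\rho_0} \, .
\ee
For $\rho_0\gtrsim1$ we have $\ell\approx\rho_\Lambda-\rho_0$, the length of the region seen by the probes. Denoting $\pd_\sigma$ by a dot, we get from (\ref{t}) that, for $\sigma>0$,
\be \label{tprop}
0<\dot t\le\tanh\sigma \, , \qquad \ddot t=2\dot t\,(\coth2\sigma-\dot t)>0 \, , \qquad \ell<\sL<\ell+\log(2/\eta) \, .
\ee
The boundary of $\Sigma$ consists of two circles. Constant gauge transformations on them form the techniflavour group $U(N_{TF})_L\times U(N_{TF})_R$, and the connected worldvolume breaks it to the diagonal subgroup.

Now let us find the metric induced by $ds_6^2$. The curve is holomorphic, and shifts of $\chi$ are induced by a symmetry. Hence this metric is $\Omega(\sigma)(d\sigma^2+d\chi^2)$, with $\Omega$ smooth and positive, and $J|_\Sigma=\Omega\,d\sigma\wedge d\chi$. The $(1,0)$-form $E_1$ has real part $d\rho$, so on $\Sigma$ it equals $\dot\rho\,d\zeta$. In other words, $\gamma|_\Sigma=-2\dot\rho\,d\chi$, and the first term of (\ref{J}) contributes $\frac12\pd_\sigma(P\dot\rho)$ to $\Omega$. Since $\dot\rho=\dot t\tanh\rho$, the combination that appears is exactly the coupling (\ref{alpha}):
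\be \label{Omega}
\Omega=\pi\,\pd_\sigma\!\left(\frac{\dot t}{\alpha}\right)+\Omega_Q \, ,
\ee
where $\Omega_Q$ comes from the second term of (\ref{J}).

We will not need $\Omega_Q$ explicitly, because it is odd in $\sigma$. Indeed, the map $W\to W^T$ exchanges $(\theta,\varphi)$ with $(\tilde\theta,\tilde\varphi)$, and so sends ${\cal E}\to-{\cal E}$. On the curve it acts as $\zeta\to-\zeta$, which preserves $d\sigma\wedge d\chi$. For $\eta=1$ the map $\zeta\to-\zeta$ is also induced by the symmetry $W\to\tau_1W\tau_1$. In that case $\Omega$ is even, and $\Omega_Q$ vanishes. We will call $\eta=1$ the symmetric embedding.

\subsection{Stability of the embedding} \label{Stab}

We use the calibration argument of \cite{GPT}. Consider a probe on an arbitrary oriented surface $\Sigma'$ in the region $\rho>0$, with induced metric $g$ and worldvolume flux ${\cal F}=2\pi\alpha'F$ along $\Sigma'$. By (\ref{C6}), the DBI and Wess-Zumino terms give the four-dimensional energy density\footnote{A gauge transformation of $C_6$ shifts ${\cal V}$ by the same constant for all surfaces with a given boundary and homology class, i.e.\ with the same D5 charges.}
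\be \label{energy}
{\cal V}=T_5\int_{\Sigma'}e^{2\Phi}\left(\sqrt{\det(g+e^{-\Phi}{\cal F})}\;d\sigma\,d\chi-J\right) ,
\ee
where $\sigma,\chi$ now stand for any local worldvolume coordinates. Let $z^a$ be holomorphic coordinates on the conifold, and set $V^a=\pd_\zeta z^a$ and $\tilde V^a=\pd_{\bar\zeta}z^a$. The tangent vectors are $V+\tilde V$ and $i(V-\tilde V)$, so that
\be \label{Wirt}
J_{\sigma\chi}=|V|^2-|\tilde V|^2 \, , \qquad \det g=J_{\sigma\chi}^2+4\left(|V|^2|\tilde V|^2-|\langle V,\tilde V\rangle|^2\right) .
\ee
The flux can only increase the determinant in (\ref{energy}). Hence, by the Cauchy-Schwarz inequality, ${\cal V}\ge0$. Equality holds precisely when ${\cal F}=0$ and $\Sigma'$ is a positively oriented holomorphic curve. Thus $\Sigma$ is an absolute minimum, and in particular it solves the equations of motion.

It is also the only minimum with its boundary. Suppose that a compact $\Sigma'$ has ${\cal V}=0$ and $\pd\Sigma'=\pd\Sigma$. The holomorphic functions $W_{11}$ and $W_{22}$ take constant values on $\pd\Sigma$. By the maximum principle they take those values on every component that has a boundary. Closed components are absent, since an affine variety contains no closed holomorphic curves. So $\Sigma'$ lies in the cylinder (\ref{curve}), in which the two circles bound only $\Sigma$. Consequently, every configuration in which the two stacks do not join has strictly higher energy. This is the reverse of what happens for the D7 probes \cite{FPS}.

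Let us turn to the fluctuations. Near $\Sigma$ we can use $W_{11}$, $W_{22}$ and $\zeta=\log(W_{12}/\eta\sinh\rho_0)$ as holomorphic coordinates. The scalar mesons are the shifts $\xi^i(x,\sigma,\chi)$, $i=1,2$, of the first two. Equation (\ref{Wirt}) shows that $\sqrt{\det g}-J_{\sigma\chi}=2\|\pd_{\bar\zeta}\xi\|^2$ to second order, where $\|\cdot\|$ is the norm of the component normal to $\Sigma$. The quadratic action is therefore
\be \label{scal}
-T_5\int d^4x\,d\sigma\,d\chi\;e^{2\Phi}\left[\tfrac12\,\Omega\,\|\pd_\mu\xi\|^2+2\,\|\pd_{\bar\zeta}\xi\|^2\right] ,
\ee
and all masses squared are non-negative. When the boundary is held fixed, an integration by parts gives
\be
4\int|\pd_{\bar\zeta}\xi^i|^2=\int\left(|\pd_\sigma\xi^i|^2+|\pd_\chi\xi^i|^2\right)\ge\frac{\pi^2}{4\sL^2}\int|\xi^i|^2 \, .
\ee
The weights in (\ref{scal}) are bounded above and below on $\Sigma$, so these scalars have a mass gap.

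The gauge field does not mix with the scalars at quadratic order. Its only Wess-Zumino coupling is $C_2\wedge F\wedge F$. At this order both legs of $C_2$ lie along $\Sigma$, and so the coupling is a total derivative in $x^\mu$. In the DBI term the dilaton cancels, since $e^{-\Phi}e^{3\Phi}e^{-2\Phi}=1$. What remains is Maxwell theory on $\mathbb{R}^{1,3}\times\Sigma$ with a constant coupling, which has no tachyons. With the tangential components of the gauge field fixed at the boundary, its only massless mode is the Wilson line from one end to the other. This is the technipion. For coincident probes, each generator of $U(N_{TF})$ has the same quadratic action. We conclude that the stack is perturbatively stable for every $\rho_0$, $\rho_\Lambda$ and $\eta$.

\section{Exact S-parameter} \label{Sexact}

We now take $N_{TF}=2$. We embed the weak $SU(2)$ in the flavour group of the end $\sigma=\sL$, and hypercharge as the generator $T^3$ of the other end. The unbroken diagonal $SU(2)$ is a custodial symmetry. As usual, the Standard Model fermions couple to the boundary values of the gauge fields, and we work at leading order in the electroweak couplings.

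\subsection{Preliminaries}

The electroweak fields source only the $\chi$-independent modes. For generators normalized by ${\rm tr}\,T^aT^b=\frac12\delta^{ab}$, the six-dimensional coupling is $g_6^{-2}=\frac12T_5(2\pi\alpha')^2=M^2/16\pi^3$. The same normalization, applied to the color cycle of area $2\pi P\tanh\rho$, gives (\ref{alpha}). Integrating over $\chi$, we obtain the action
\be \label{5d}
-\frac{\kappa}{4}\int d^4x\,d\sigma\left[\Omega\,F^a_{\mu\nu}F^{a\mu\nu}+2M^2F^a_{\mu\sigma}F^{a\mu}{}_\sigma\right] , \qquad \kappa=\frac{1}{8\pi^2} \, .
\ee
A transverse mode with Euclidean momentum $p$ satisfies
\be \label{eom}
M^2\ddot\phi=p^2\,\Omega\,\phi \, .
\ee
Let $\phi_L$ be the solution that equals 1 at $\sL$ and 0 at $-\sL$, and let $\phi_R$ have the opposite boundary values. The on-shell action mixes the two ends through
\be \label{PiLR}
\Pi_{LR}(p^2)=-4\kappa\int_{-\sL}^{\sL}\left(M^2\dot\phi_L\dot\phi_R+p^2\Omega\,\phi_L\phi_R\right)d\sigma=-4\kappa M^2\dot\phi_R(\sL) \, .
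\ee
For even $\Omega$ this is the difference of the axial and vector correlators. The observables of interest are \cite{PT}
\be
F_\pi^2=\Pi_{LR}(0) \, , \qquad S=-4\pi\,\frac{d\Pi_{LR}}{dp^2}\bigg|_{p^2=0} \, ,
\ee
in the normalization $m_W=gF_\pi/2$.

\subsection{Computation}

At $p=0$ the solutions are $\phi_{L,R}=\frac12(1\pm\sigma/\sL)$, whatever $\Omega$ is. Hence
\be \label{Fpi}
F_\pi^2=\frac{2\kappa M^2}{\sL}=\frac{M^2}{4\pi^2\sL} \, .
\ee
The ${\cal O}(p^2)$ corrections to $\phi_{L,R}$ vanish at both ends, and the zeroth-order slopes are constant. So these corrections drop out of the integral in (\ref{PiLR}), and we are left with the familiar formula \cite{BPR,ACGR}
\be \label{Sgen}
S=4\pi\kappa\int_{-\sL}^{\sL}\Omega\left(1-\frac{\sigma^2}{\sL^2}\right)d\sigma \, .
\ee
Now we substitute (\ref{Omega}). The odd function $\Omega_Q$ does not contribute. Integrating the other term by parts, we arrive at
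\be \label{Smain}
S=\frac{2}{\sL^2}\int_0^{\sL}\frac{\sigma\,\dot t}{\alpha}\,d\sigma \, , \qquad \dot t=\frac{\eta^2\sinh\sigma\cosh\sigma}{1+\eta^2\sinh^2\sigma} \, .
\ee
For $\eta=1$ this is (\ref{Sintro}). Note that we have expanded neither in $\beta$ nor in $N_{TC}/P$, and that the cutoff need not lie in the walking region. Note also that, unlike in \cite{ASW}, no relation between the parameters of the background was required.

To bring out the role of walking, let us write $\alpha_0=\alpha(\rho_0)$ and $\alpha_\Lambda=\alpha(\rho_\Lambda)$, and define
\be \label{delta}
1+\delta=\frac{\alpha_0}{\alpha_\Lambda} \, , \qquad I_1=\int_0^{\sL}\sigma\,\dot t\,d\sigma=\sL\ell-\int_0^{\sL}t\,d\sigma \, .
\ee
The number $\delta>0$ measures how much the coupling runs along the probes. Since $\alpha$ is monotonic, (\ref{Smain}) implies
\be \label{Sbounds}
\frac{2I_1}{\sL^2\,\alpha_0}\le S\le\frac{2I_1}{\sL^2\,\alpha_\Lambda} \, .
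\ee
By (\ref{tprop}), $t$ is convex and has slope less than one. Thus $\max(0,\ell-\sL+\sigma)\le t\le\ell\sigma/\sL$, which gives
\be \label{I1}
\frac{\ell}{\sL}\le\frac{2I_1}{\sL^2}\le\frac{\ell}{\sL}\left(2-\frac{\ell}{\sL}\right)<1 \, .
\ee
So $0<S<1/\alpha_\Lambda$ for every member of the family. For the symmetric embedding we can use $\int_0^\infty\sigma(1-\tanh\sigma)\,d\sigma=\pi^2/24$ to sharpen this to
\be \label{Swalk}
\frac{1}{\alpha_0}\left(1-\frac{\pi^2}{12\sL^2}\right)<S<\frac{1+\delta}{\alpha_0} \, .
\ee

Let us make two remarks. First, in the background (\ref{walk}) we have
\be \label{deltawalk}
1+\delta\le\left(1+\tfrac12\beta e^{4\rho_\Lambda}\right)^{1/3}\coth\rho_0 \, .
\ee
For the cutoff $\frac12\beta e^{4\rho_\Lambda}=0.02$ used in \cite{ASW}, and for $\rho_0\ge2$, this gives $\delta<0.045$. By taking $\beta$ small one can make $\delta$ as small, and $\sL$ as large, as one likes. We will call $\delta\to0$, $\sL\to\infty$ the walking limit. In it, (\ref{Swalk}) becomes simply $S=1/\alpha$. It was asked in \cite{ASW} whether the growth of $S$ with the length of the walking region, found there, is generic. In the present model $S$ saturates at fixed coupling.

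Second, at fixed $\ell$ and $\eta\to0$ we have $\sL\to\infty$, and (\ref{I1}) shows that $S$ tends to zero like $1/\log(1/\eta)$. The classical probe theory thus has stable vacua with arbitrarily small $S$ and arbitrarily long walking. However, very thin necks lie outside the range of validity of the probe action, as we will see in Section \ref{Disc}.

\section{Vector and axial-vector mesons}

The mesons that couple to the electroweak currents are the solutions $\phi_n$ of (\ref{eom}) with $p^2=-m_n^2$ that vanish at both ends. We order them so that $m_1<m_2<\dots$. For even $\Omega$ they alternate between vector and axial-vector states, starting with the technirho. We first recall what is true for any $\Omega$, and then specialize to (\ref{Omega}).

\subsection{General bounds}

Any U-shaped model with an action $a(\rho)F_{\mu\nu}^2+2b(\rho)F_{\mu\rho}^2$ takes the form (\ref{5d}) after the change of variable $d\sigma=\pm d\rho/b$, with $\Omega\propto ab$. Let $y$ be the solution of (\ref{eom}) with $y(\sL)=0$ and $\dot y(\sL)=-1$. Then $\phi_R=y/y(-\sL)$, and (\ref{PiLR}) reads $\Pi_{LR}=4\kappa M^2/y(-\sL)$. The denominator is an entire function of $p^2$ of order $\frac12$, with simple zeros at $-m_n^2$. Hadamard's theorem therefore gives
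\be \label{prod}
\Pi_{LR}=F_\pi^2\prod_{n\ge1}\left(1+\frac{p^2}{m_n^2}\right)^{-1} , \qquad S=4\pi F_\pi^2\sum_{n\ge1}\frac{1}{m_n^2} \, .
\ee
These relations are known from linear moose models \cite{SonSt,CKT}. They imply
\be \label{Rsum}
\R=1+\sum_{n\ge2}\frac{m_1^2}{m_n^2}>1 \, .
\ee

The standard models cannot come close to this bound. Their $\Omega$ is even and non-decreasing in $|\sigma|$, i.e.\ the effective five-dimensional coupling gets weaker toward the ultraviolet. For example, $ab\propto U^2$ in the D4-D8 models \cite{SS,HolTech}, with $U$ the radial coordinate, and $ab\propto e^{4\rho}$ in \cite{ASW}. For any such $\Omega$,
\be \label{flat}
\R\ge\frac{\pi^2}{6} \, ,
\ee
with equality for constant $\Omega$.\footnote{This is closely related to known bounds on the eigenvalue ratios of a string with a symmetric single-well density \cite{Kiss}. We give a direct proof.} To see this, note from (\ref{Fpi}) and (\ref{Sgen}) that $\R=m_1^2\,{\cal T}[\Omega]/M^2$, where
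\be
{\cal T}[\Omega]=\frac{\sL}{2}\int_{-\sL}^{\sL}\Omega\left(1-\frac{\sigma^2}{\sL^2}\right)d\sigma \, .
\ee
Let $\Omega_\lambda$ equal 1 within a distance $\lambda\le\sL$ of either end, and 0 elsewhere. Then ${\cal T}[\Omega_\lambda]=\lambda^2-\lambda^3/3\sL\ge\frac23\lambda^2$. For any $\phi$ vanishing at the ends, the Poincar\'e inequality on the two end intervals gives
\be
\int\Omega_\lambda\,\phi^2\le\frac{4\lambda^2}{\pi^2}\int\dot\phi^2\le\frac{6}{\pi^2}\,{\cal T}[\Omega_\lambda]\int\dot\phi^2 \, .
\ee
The two outer expressions are linear in $\Omega_\lambda$, and a non-decreasing $\Omega$ is a positive superposition of the $\Omega_\lambda$. So the inequality between them holds for $\Omega$ too. Taking $\phi=\phi_1$, we obtain (\ref{flat}).

\subsection{Mass spectrum}

Our probes evade (\ref{flat}), because walking concentrates $\Omega$ in the interior. To make this quantitative, we use the variational bound $m_1^2\le M^2\int\dot\phi^2/\int\Omega\phi^2$ with the trial function $\phi=\ell-t$. It is even, so $\Omega_Q$ drops out again. Let us introduce
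\be
I_2(\sigma)=\int_0^\sigma\dot t^{\,2}\,d\sigma' \, , \qquad I_3=\int_0^{\sL}\dot t^{\,2}\,(\ell-t)\,d\sigma=\int_0^{\sL}I_2(\sigma)\,\dot t\,d\sigma \, ,
\ee
and write $I_2$ for $I_2(\sL)$. Then $\int\dot\phi^2=2I_2$, while (\ref{Omega}) gives
\be
\int_{-\sL}^{\sL}\Omega\,\phi^2\,d\sigma=4\pi\int_0^{\sL}\frac{\dot t^{\,2}\,(\ell-t)}{\alpha}\,d\sigma\ge\frac{4\pi I_3}{\alpha_0} \, .
\ee
Combining this with (\ref{Fpi}) and (\ref{Sbounds}), we find
\be \label{RI}
\R\le(1+\delta)\,\frac{I_1I_2}{\sL I_3} \, , \qquad I_3\ge\frac12I_2^2 \, ,
\ee
where the second inequality follows from $\dot t\ge\dot t^{\,2}=\dot I_2(\sigma)$.

For the symmetric embedding $I_2(\sigma)=\sigma-\tanh\sigma$, and so $I_1=I_2+I_3$. Hence $I_1I_2/I_3\le I_2+2$, and (\ref{RI}) becomes
\be \label{Rsym}
\R\le(1+\delta)\left(1+\frac{2-\tanh\sL}{\sL}\right) .
\ee
Together with (\ref{Rsum}), this proves (\ref{Rintro}). The right-hand side is below $\pi^2/6$ already for $\sL\ge2$ and $\delta\le0.08$, and it tends to 1 in the walking limit. As an example, take $\rho_0=2$ and $\rho_\Lambda=5$, with the cutoff condition of \cite{ASW}. Then $\sL\approx3.71$, and (\ref{deltawalk}) gives $\R<1.33$.

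For general $\eta$, (\ref{tprop}) implies $\ddot t\ge2\dot t(1-\dot t)$, which integrates to $I_2>\ell-\frac12$. Using also (\ref{I1}), we obtain from (\ref{RI}) that, for $\ell>\frac12$,
\be \label{Rall}
\R\le(1+\delta)\,\frac{2-\ell/\sL}{1-1/(2\ell)} \, .
\ee
In particular, for $\ell\ge2$ and $\delta\le0.08$ the whole family lies below the D7 value 2.89.

We can say more about the spectrum of the symmetric embedding, to which we restrict from now on. If the running is neglected, $\Omega$ reduces to $\bar\Omega=\pi/(\alpha_0\cosh^2\sigma)$. This is the metric of a round sphere, with two small caps removed by the cutoff. Then (\ref{eom}) is Legendre's equation in the variable $\tanh\sigma$, and the masses are
\be \label{Leg}
\bar m_n^2=4\pi\alpha_0\,\sL\,\nu_n(\nu_n+1)\,F_\pi^2 \, .
\ee
Here the $\nu_n$ are the positive roots of
\begin{align}
{}_2F_1\!\left(-\tfrac\nu2,\tfrac{1+\nu}{2};\tfrac12;\tanh^2\sL\right)&=0 \qquad \text{for vector mesons} \, , \nonumber\\
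{}_2F_1\!\left(\tfrac{1-\nu}{2},1+\tfrac\nu2;\tfrac32;\tanh^2\sL\right)&=0 \qquad \text{for axial-vector mesons} \, .
\end{align}
The error due to the running is easy to control. Since $1/\alpha$ increases with $|\sigma|$, (\ref{Omega}) gives $\Omega\ge\bar\Omega$. Hence $m_n\le\bar m_n$ for every $n$, by the min-max principle. Applying (\ref{prod}) to both $\Omega$ and $\bar\Omega$, and using (\ref{Sbounds}), we then get
\be
0\le\frac{1}{m_n^2}-\frac{1}{\bar m_n^2}\le\delta\sum_{j\ge1}\frac{1}{\bar m_j^2} \, .
\ee
At large $\sL$, the logarithmic behaviour of the hypergeometric functions near unit argument gives $\nu_n=n-1+1/\sL+{\cal O}(\sL^{-2})$. Therefore
\be
\bar m_1^2\approx g_{TC}^2F_\pi^2 \, , \qquad \bar m_n^2\approx n(n-1)\,\sL\,g_{TC}^2F_\pi^2 \quad (n\ge2) \, .
\ee
So one vector meson is parametrically lighter than the rest of the tower, and its mass is set by the walking value of the technicolor coupling. This is the spectrum of the three-site Higgsless model \cite{3site}. The wrapped sphere plays the role of the middle site, or equivalently of an infrared brane kinetic term.

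It is worth checking that the effect is really due to walking. In the non-walking background $P=2N_{TC}\rho$, equation (\ref{Omega}) gives $\Omega=N_{TC}\,\pd_\sigma(\rho\tanh\rho\tanh\sigma)$, which differs from the constant $N_{TC}$ by an integrable function. The difference contributes ${\cal O}(\sL)$ to ${\cal T}[\Omega]$ and to $M^2/m_1^2$, both of which are of order $\sL^2$. Thus $\R\to\pi^2/6$ there as $\sL\to\infty$.

\subsection{Decay constants and resonance sum}

Let us normalize the modes by $\kappa\int\Omega\,\phi_m\phi_n=\delta_{mn}$. Their decay constants are $g_n=-2\kappa M^2\dot\phi_n(\sL)$. Integrating the field equation against $1$ for vector modes, and against $\sigma/\sL$ for axial-vector ones, we find
\be
\frac{g_{V_n}}{m_{V_n}^2}=\kappa\int\Omega\,\phi_{V_n}\,d\sigma \, , \qquad \frac{g_{A_n}}{m_{A_n}^2}=\kappa\int\Omega\,\frac{\sigma}{\sL}\,\phi_{A_n}\,d\sigma \, .
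\ee
These are the expansion coefficients of the functions $1$ and $\sigma/\sL$ in a complete orthonormal basis. Parseval's identity and (\ref{Sgen}) then give
\be
4\pi\sum_n\frac{g_{V_n}^2}{m_{V_n}^4}=\frac{\tanh\sL}{\alpha_\Lambda} \, , \qquad 4\pi\sum_n\frac{g_{A_n}^2}{m_{A_n}^4}=\frac{\tanh\sL}{\alpha_\Lambda}-S \, .
\ee
Hence the resonance sum for $S$ converges absolutely to the exact answer. The analogous agreement for the D7 model was observed numerically in \cite{ASW}.

We can also bound the accuracy of the first term, $S_1=4\pi g_1^2/m_1^4$. Expanding $\phi_R$ in the modes shows that $\Pi_{LR}$ has residue $g_1^2$ at $p^2=-m_1^2$. Comparing with (\ref{prod}), we have
\be
\frac{S_1}{S}=\frac{1}{\R}\prod_{n\ge2}\left(1-\frac{m_1^2}{m_n^2}\right)^{-1} .
\ee
By (\ref{Rsum}), the ratios $m_1^2/m_n^2$ with $n\ge2$ add up to $\R-1$. If $\R<2$, the product therefore lies between $\R$ and $1/(2-\R)$, and so
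\be
1\le\frac{S_1}{S}\le\frac{1}{1-(\R-1)^2} \, .
\ee
In the example below (\ref{Rsym}), the technirho alone gives $S$ to within 13\%. In the walking limit it gives all of it.

Finally, setting $F_\pi=246$ GeV in (\ref{Rdef}), we obtain
\be \label{mass}
m_1\approx\sqrt{\frac{\R}{S}}\times0.87\ {\rm TeV} \, .
\ee
The coefficient of $S^{-1/2}$ is $1.48$ TeV in \cite{ASW}, and is at least $1.11$ TeV in any model to which (\ref{flat}) applies. Here it approaches $0.87$ TeV, and by (\ref{Rsum}) no action of the form (\ref{5d}) can lower it further.

\section{Discussion} \label{Disc}

We have shown that the walking backgrounds of \cite{NPP} admit stable U-shaped techniflavour branes. The instability of \cite{CLV,ASW2,FPS} is thus a feature of the D7 ansatz and not of the walking region. For the D5 probes, $S$ is the integral (\ref{Smain}) of the inverse technicolor coupling. Walking does lower $S$ at fixed $m_1/F_\pi$, and in the walking limit it does so by the largest amount possible. For the symmetric embedding this happens through vector meson dominance, rather than through a near degeneracy of vector and axial-vector states.

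Walking does not, however, make $S$ small in a controlled regime. By (\ref{Omega}), the neck has a string-frame radius squared $\pi\alpha'\eta^2g_se^\Phi/\alpha_0$. The DBI action is reliable when this is much larger than $\alpha'$ and $g_se^\Phi\lesssim1$, which requires $\alpha_0\ll\eta^2$. On the other hand, (\ref{Sbounds}), (\ref{I1}) and (\ref{tprop}) give
\be
S\ge\frac{\ell}{\alpha_0\,[\ell+\log(2/\eta)]} \, ,
\ee
and this is then much larger than one for $\ell\gtrsim1$. So the small values of $S$ reported in \cite{ASW} have no parametrically controlled counterpart here. This is in line with the lower bound on $S$ in weakly coupled bottom-up models \cite{LRTZ}.

The ratio $\R$ nevertheless remains relevant for models with a light Higgs boson. For $N_{TF}>2$ the electroweak group can be embedded in other ways, and the vacuum can be misaligned so that $v_{\rm EW}\ll F_\pi$. Hypercharge commutes with the weak $SU(2)$, and so its trace with $T^3$ vanishes on each end separately. The mixing of $W^3$ with $B$ is therefore proportional to $\Pi_{LR}$ for any alignment. Hence the tree-level $S$ equals $4\pi\R\,v_{\rm EW}^2/m_1^2$, and (\ref{mass}) still holds. The limit $S\le0.09$ adopted in \cite{ASW} then translates into $m_1\gtrsim2.9$ TeV in the walking limit, instead of about 5 TeV. We have not studied the potential that determines the alignment.

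As in \cite{ASW}, the cutoff is part of the definition of the model, since $F_\pi^2/M^2$ goes to zero when it is removed. There is also a difference from the D7 construction that should be kept in mind. The two ends of our probes are mutually supersymmetric, and do not form a brane-antibrane pair. Accordingly, we do not claim that the two flavour groups act on left- and right-handed techniquarks. Only the pattern of symmetry breaking enters the calculation of $S$, but it would be valuable to identify the order parameter in the field theory. It would also be interesting to extend (\ref{Smain}) to walking solutions on the baryonic branch \cite{EGNP}, which have a better ultraviolet behaviour.

\end{document}
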